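\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\numberwithin{prop}{section}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\del}{\partial}
\newcommand{\bdel}{\bar{\partial}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A converse to the analytic expansion of Bergman kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bergman kernel coefficients $b_m$ of a real analytic K\"ahler metric are known to be $O(A^m m!)$. We prove the converse: a smooth K\"ahler metric whose coefficients obey this bound on an open set is real analytic there. More generally, the growth of the $b_m$ determines the Gevrey class of the metric. We also show that the exponentially small remainder in the analytic expansion cannot be improved unless the metric comes from a Hermitian form in the global sections of the line bundle. For every other metric the expansion fails, on every open set, to converge to the Bergman kernel. Among compact Riemann surfaces the only exception is the round sphere.
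\end{abstract}

\maketitle

\section{Introduction}

Fix a compact connected complex manifold $M$ of dimension $n$ and a holomorphic line bundle $L\to M$ with a smooth Hermitian metric $h$ of positive curvature. In a local frame we put $|e_L|_h^2=e^{-\phi}$, so that $\phi$ is a potential for the K\"ahler form $\omega=\frac{\sqrt{-1}}{2}\del\bdel\phi$. The \emph{Bergman kernel} $K_k$ is the reproducing kernel of $H^0(M,L^k)$ for the $L^2$ product given by $h^k$ and $\omega^n/n!$. By the work of Tian \cite{Ti}, Zelditch \cite{Ze} and Catlin \cite{Ca},
\begin{equation}\label{TCZ}
\Big(\frac{\pi}{k}\Big)^nK_k(x,x)e^{-k\phi(x)}=\sum_{m=0}^{N-1}\frac{b_m(x)}{k^m}+\mathcal R_N(x,k),\qquad \mathcal R_N=O_N(k^{-N}).
\end{equation}
Here $b_0=1$, and each $b_m$ is a universal polynomial in the curvature and its covariant derivatives \cite{Lu}. So the $b_m$ are defined for any smooth K\"ahler potential on an open subset of $\C^n$.

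When $\phi$ is real analytic, one has locally
\begin{equation}\label{known}
|b_m|\le A^{m+1}m!,\qquad |\mathcal R_N|\le A^{N+1}N!\,k^{-N},
\end{equation}
and a suitable truncation of the series leaves an error $O(e^{-\delta k})$. This is a theorem of Rouby--Sj\"ostrand--V\~u Ng\d{o}c \cite{RSN} and Deleporte \cite{De}. Other proofs were given by Charles \cite{Ch}, Hezari--Xu \cite{HX} and Deleporte--Hitrik--Sj\"ostrand \cite{DHS}. It leaves two questions. Is analyticity necessary, and can the error be smaller than exponential?

Our main result answers the first question.

\begin{thm}\label{Main}
Let $\phi$ be a smooth K\"ahler potential on an open set $V\subset\C^n$. Then $\phi$ is real analytic in $V$ if and only if every point of $V$ has a neighborhood $U$ such that, for some $A>0$ and all $m$,
\begin{equation*}
\|b_m\|_{L^\infty(U)}\le A^{m+1}m!.
\end{equation*}
\end{thm}

The hypothesis concerns only the size of the coefficients on the diagonal. Nothing is assumed about their derivatives, the remainder, or the kernel off the diagonal. Theorem \ref{Main} is the case $\theta_m=1$ of the following statement.

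\begin{thm}\label{Classes}
Let $\phi$ be as above, and let $\theta_m\ge1$ be a nondecreasing sequence with $\sup_m\theta_{2m}/\theta_m<\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] On each compact subset of $V$ there is $C$ with $|D^\alpha\phi|\le C^{j}j!\,\theta_j^{\,j}$ whenever $|\alpha|=j\ge1$.
\item[(ii)] On each compact subset of $V$ there is $A$ with $|b_m|\le A^{m}m!\,\theta_m^{2m}$ for all $m\ge1$.
\end{itemize}
In particular, $\phi$ is of Gevrey class $s\ge1$ if and only if locally $|b_m|\le A^{m+1}m!^{2s-1}$.
\end{thm}

The answer to the second question is no, apart from a finite dimensional family of algebraic metrics.

\begin{thm}\label{Remainder}
Suppose there are a nonempty open set $U\subset M$ and an integer $k_0$ such that, for every $\varepsilon>0$,
\begin{equation}\label{super}
|\mathcal R_N(x,k)|\le C_\varepsilon\,\varepsilon^NN!\,k^{-N}\qquad(x\in U,\ N\ge1,\ k\ge k_0).
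\end{equation}
Then there are $s_1,\dots,s_d\in H^0(M,L)$ such that $e^{\phi}=\sum_i\pm|s_i|^2$ on all of $M$.
\end{thm}

If the series $\sum b_mk^{-m}$ converges to the left side of \eqref{TCZ} on an open set for all large $k$, then \eqref{super} holds on a smaller open set, by Baire's theorem. So this never happens when $L$ has a base point, and on $(\C\mathbb P^n,\mathcal O(1))$ it happens only for Fubini--Study metrics. For curves we get a complete answer.

\begin{cor}\label{Curves}
If $n=1$, then \eqref{super} holds on some open set if and only if $(M,\omega)$ is a round sphere.
\end{cor}

At the flat metric, the linear part of $b_m$ is a multiple of $\Delta^{m+1}\phi$ (see \cite{LT}). Thus Theorem \ref{Main} is a nonlinear analogue of the theorem of Kotake and Narasimhan \cite{KN} on iterates of an elliptic operator. The difficulty is that at the analytic scale the nonlinear terms of $b_m$ are as large as the linear one. A factor $C^m$, which does no harm in the proof of \eqref{known}, ruins an induction in the opposite direction. We get around this in three steps.
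\begin{itemize}
\item Applying the backward heat operator to the kernel gives a sum over directed graphs without cycles. The absence of cycles saves a factor $(4/5)^m$.
\item When the $b_m$ are small, polynomial interpolation transfers this saving to the coefficients of the kernel, viewed as a Laurent series in $k$.
\item The potential solves a polynomial equation formed from these Laurent coefficients. So it inherits the saving, and its radius of analyticity improves by a fixed factor.
\end{itemize}
Acyclic graphs appear in Gammelgaard's formula for star products \cite{Ga}, and another graph formula for $b_m$ is due to Hao Xu \cite{Xu}. We derive the formula we need from the local reproducing property of \cite{BBS}, which is also the starting point of \cite{HX}. Theorem \ref{Remainder} uses the same Laurent coefficients, together with classical continuation arguments of Bernstein--Walsh, Hartogs and Rad\'o type.

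We end with the closest earlier work. For Gevrey classes, (i)$\Rightarrow$(ii) was proved by Xiong and Xu \cite{XX}, who showed by an example that the exponent $2s-1$ cannot be lowered. Theorem \ref{Classes} shows that it is the right exponent for every metric. Zelditch proposed a converse of a different kind, based on exponential decay off the diagonal, and Christ \cite{Chr} proved it for weights on $\C^n$ that depend only on the real part of $z$. We make no claim about that problem. Expansions that are exact finite sums were studied by Loi, Mossa and Zuddas \cite{LMZ}, who proved Corollary \ref{Curves} in that case. For $n\ge2$ we do not decide which algebraic metrics satisfy \eqref{super}; the homogeneous metrics on flag manifolds do. Nor does Theorem \ref{Remainder} settle the Lu--Tian problem on metrics with $b_m=0$ for $m>n$ (see \cite{LT,EXX}), where nothing is assumed about the remainder.

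\section{The local reproducing property and acyclic graphs}\label{SecGraphs}

We write $b_m[\phi]$ when the potential matters. It is a polynomial in $1/\det(\phi_{a\bar b})$ and the mixed derivatives of $\phi$. It is invariant under holomorphic changes of coordinates, and $b_m[c\phi]=c^{-m}b_m[\phi]$. Hence
\begin{equation}\label{scaling}
b_m[\ell^{-2}\phi(\ell\,\cdot)](z)=\ell^{2m}b_m[\phi](\ell z).
\end{equation}
In other words, $b_m$ has weight $2m$ if a derivative of order $j$ is given weight $j-2$. In particular it involves at most $2m+2$ derivatives of $\phi$. We shall use potentials of the form $|z|^2+f$, and we put
\begin{equation*}
\Delta=\sum_a\del_{z_a}\del_{\bar z_a},\qquad \lambda=\log\det(\delta_{ab}+f_{a\bar b}),\qquad t=1/k.
\end{equation*}

A $J\times J$ matrix $\Gamma$ of nonnegative integers describes a directed graph with $\Gamma_{ij}$ edges from $i$ to $j$. Let $\mathcal A_J$ be the set of those $\Gamma$ that have no directed cycle, and in particular no loop. Write $|\Gamma|=\sum\Gamma_{ij}$, $\Gamma!=\prod\Gamma_{ij}!$, and
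\begin{equation*}
\Gamma(u_1,\dots,u_J)(z)=\prod_{i,j}\big(\del_{z^{(i)}}\cdot\del_{\bar z^{(j)}}\big)^{\Gamma_{ij}}\,u_1(z^{(1)})\cdots u_J(z^{(J)})\Big|_{z^{(1)}=\dots=z^{(J)}=z}.
\end{equation*}
For $m\in\mathbb Z$ and $p,r\ge0$ define
\begin{equation}\label{defq}
q_m^{p,r}=\frac{(-1)^{m+p+r}}{p!\,r!}\sum_{\substack{\Gamma\in\mathcal A_{p+r}\\ |\Gamma|=m+p}}\frac1{\Gamma!}\,\Gamma(\underbrace{f,\dots,f}_{p},\underbrace{\lambda,\dots,\lambda}_{r}),\qquad q_m=\sum_{p,r}q_m^{p,r}.
\end{equation}

\begin{thm}\label{formula}
Let $f=\epsilon f_0$, where $f_0$ is a real polynomial, and let $b_m=b_m[|z|^2+f]$. As formal power series in $\epsilon$,
\begin{equation}\label{heat}
e^{f/t}\sum_{m\ge0}b_mt^m=e^{t\Delta}\sum_{m\in\mathbb Z}q_mt^m.
\end{equation}
\end{thm}

\begin{proof}
The coefficient of $\epsilon^J$ in $b_m$ has $2m+2J$ derivatives on $J$ copies of $f_0$, so it vanishes for large $m$. Thus the left side $\sigma(z,\bar z)$ of \eqref{heat} lies in the ring $\C[z,\bar z,t,t^{-1}][[\epsilon]]$. So do $q=\sum q_mt^m$ and $w=e^{-F/t}$, where $F=f-t\lambda$.

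Let $\psi$ be the polarization of $\phi=|z|^2+f$, and let $u$ be a holomorphic polynomial. We apply the local reproducing property (\cite[Proposition 2.5]{BBS}, see also \cite[Section 2]{HX}) to the function $u(y)e^{(\psi(y,\bar x)-\phi(x))/t}$. For small $x$ and $\epsilon$ it gives, to all orders in $t$,
\begin{equation*}
u(x)\sim\frac1{(\pi t)^n}\int\chi(y)\,e^{-(\phi(x)+\phi(y)-\psi(x,\bar y)-\psi(y,\bar x))/t}\Big(\sum_mb_m(x,\bar y)t^m\Big)u(y)e^{\lambda(y)}\,dy,
\end{equation*}
where $\chi$ is a cut-off function. Stationary phase expansions may be differentiated in a parameter, and at $\epsilon=0$ the phase is $|x-y|^2$. Expanding in $\epsilon$, we get
\begin{equation*}
u(x)=e^{t\Delta_y}\Big(\sigma(x,\bar y)\,w(y,\bar y)\,e^{(f(y,\bar x)-f(x,\bar x))/t}u(y)\Big)\Big|_{y=x,\ \bar y=\bar x}.
\end{equation*}
By linearity we may absorb the exponential into $u$. The result is a polynomial identity in $x$ and $\bar x$, so we may then put $\bar x=0$. It becomes
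\begin{equation*}
W_\sigma T_w=\mathrm{Id},\qquad\text{where}\quad W_{z^\alpha\bar z^\beta}=z^\alpha(t\del)^\beta,\quad T_{z^\alpha\bar z^\beta}=(t\del)^\beta z^\alpha
\end{equation*}
are the Wick and anti-Wick quantizations. Leibniz's rule gives the standard identities
\begin{equation*}
T_a=W_{e^{t\Delta}a},\qquad T_aT_c=T_{a\star c},\qquad a\star c=\sum_\alpha\frac{(-t)^{|\alpha|}}{\alpha!}\del^\alpha a\,\bdel^\alpha c.
\end{equation*}
It is therefore enough to show that $w\star q=1$, for then $W_\sigma=W_\sigma T_wT_q=T_q$. Now
\begin{equation*}
q=\sum_{J\ge0}\frac1{J!\,t^J}\sum_{\Gamma\in\mathcal A_J}\frac{(-t)^{|\Gamma|}}{\Gamma!}\Gamma(F,\dots,F).
\end{equation*}
Multiplying by $w$ on the left adds a set $I$ of new vertices, with the sign $(-1)^{|I|}$, and arbitrary edges from $I$ to the old vertices. So $w\star q$ is given by the same sum with the extra factor $\sum_I(-1)^{|I|}$, where $I$ runs over all sets of sources of $\Gamma$. A nonempty acyclic graph has a source, so this factor is zero for $J\ge1$. (This is the usual inclusion--exclusion for counting acyclic graphs.)
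\end{proof}

\section{Estimates on the graph sums}\label{SecEst}

In this section $C$ denotes constants that depend only on $n$. We must avoid losing factors $C^m$, so the choice of norm matters. Let $\del^i\bdel^{j-i}u$ be the tensor of all $n^j$ derivatives of $u$ with $i$ holomorphic and $j-i$ antiholomorphic indices. Using the Hilbert--Schmidt norm, put
\begin{equation*}
|u|_j(x)=\max_{0\le i\le j}\big|\del^i\bdel^{j-i}u(x)\big|.
\end{equation*}
This is invariant under unitary changes of coordinates, and
\begin{equation}\label{leibniz}
|uv|_j\le\sum_i\binom ji|u|_i|v|_{j-i},\qquad |\Delta^lu|\le(l+1)^n|u|_{2l}.
\end{equation}
The second inequality holds because $\Delta^lu$ is the trace of the matrix $\del^l\bdel^lu$, whose rank is at most $\dim\mathrm{Sym}^l\C^n$.

\begin{lemma}\label{saving}
Let $J=p+r\ge1$, $E=m+p\ge0$ and $D=2E+j$. At every point,
\begin{equation*}
|q_m^{p,r}|_j\le\frac{C^J}{p!\,r!\,E!}\Big(\frac45\Big)^E\sum_{\substack{D_1+\dots+D_J=D\\ D_i\le D-E}}\binom D{D_1,\dots,D_J}\prod_{i\le p}|f|_{D_i}\prod_{i>p}|\lambda|_{D_i}.
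\end{equation*}
\end{lemma}

\begin{proof}
Let $d_i$ be the degree of the vertex $i$ of $\Gamma$. There are no loops, so $d_i\le E$, and we can contract the tensors at the vertices one after another by the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{contract}
|\Gamma(u_1,\dots,u_J)|_j\le\sum_{j_1+\dots+j_J=j}\binom j{j_1,\dots,j_J}\prod_i|u_i|_{d_i+j_i}.
\end{equation}
To count the graphs with given degrees, consider the polynomial
\begin{equation*}
Z(x)=\sum_{\Gamma\in\mathcal A_J,\ |\Gamma|=E}\frac1{\Gamma!}\prod_{i,l}(x_ix_l)^{\Gamma_{il}}.
\end{equation*}
Fix $x_i\ge0$, and write $S=\sum x_i$ and $S_I=\sum_{i\in I}x_i$. The vertices of an acyclic graph can be ordered so that all edges point forward. Some initial segment $I$ satisfies $|S_I-S/2|\le\frac12\max x_i$, and hence $S_IS_{I^c}\ge\frac14(S^2-\max x_i^2)$. No edge goes from $I^c$ to $I$. For a fixed $I$ satisfying this inequality, all graphs without loops and without such edges contribute
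\begin{equation*}
\frac1{E!}\Big(S^2-\sum_ix_i^2-S_IS_{I^c}\Big)^E\le\frac1{E!}\Big(\frac34S^2\Big)^E.
\end{equation*}
So $Z(x)\le2^J(\frac34S^2)^E/E!$. Taking $x_i=d_i$, we see that the coefficient of $\prod x_i^{d_i}$ in $Z$ is at most
\begin{equation*}
\frac{2^J}{E!}\Big(\frac34\Big)^E\frac{(2E)^{2E}}{\prod d_i^{d_i}}\le\frac{C^J}{E!}\Big(\frac45\Big)^E\binom{2E}{d_1,\dots,d_J}.
\end{equation*}
Here we used $(d/e)^d\le d!\le C(16/15)^{d/2}(d/e)^d$. The lemma follows from this bound, \eqref{contract} and Vandermonde's identity.
\end{proof}

We call $f$ \emph{normalized} if $f=O(|z|^3)$ at the origin. Then $\lambda(0)=0$. The expression $\Delta^lq_{m-l}^{p,r}$ contains $2m+2p$ derivatives, so it vanishes at $0$ unless $2m+2p\ge3p+r$. Hence, at $z=0$, the coefficient of $t^m$ on each side of \eqref{heat} is a polynomial in $\epsilon$. Putting $\epsilon=1$, we get for $m\ge1$
\begin{equation}\label{pointwise}
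b_m(0)=\sum_{1\le p+r\le2m}\ \sum_{l=0}^{m+p}\frac1{l!}\Delta^lq_{m-l}^{p,r}(0).
\end{equation}
This is a polynomial identity in finitely many Taylor coefficients. So it holds for every smooth normalized $f$, real or complex. It first gives a uniform version of the known bound on $b_m$.

\begin{lemma}\label{crude}
There is $\eta_0>0$ with the following property. If $f(z,\zeta)$ is holomorphic and bounded by $\eta_0$ on $\{|z|+|\zeta|<2\}$, then the polarized coefficients $b_m[z\cdot\zeta+f]$ are holomorphic and bounded by $C^mm!$ on $\{|z|+|\zeta|<1\}$.
\end{lemma}

\begin{proof}
By analytic continuation, $b_m$ is invariant under independent affine changes of $z$ and $\zeta$. It ignores terms that depend on $z$ or on $\zeta$ alone. So it suffices to estimate $b_m(0)$ when $f$ is normalized and $|f|_j(0),|\lambda|_j(0)\le C^jj!$. By Lemma \ref{saving}, each term of \eqref{pointwise} is then at most
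\begin{equation*}
C^m\frac{(2m+2p)!}{p!\,l!\,(m+p-l)!}\le C^m4^{2m+2p}m!,\qquad p\le2m.\qedhere
\end{equation*}
\end{proof}

In a Gevrey class of large index, the linear term of \eqref{pointwise} dominates.

\begin{lemma}\label{top}
Let $s$ be large, depending only on $n$, and let $N=2m\ge2$. If $f$ is normalized and $|f|_{j+2}(0)\le R^jj!^s$ for $1\le j<N$, then
\begin{equation*}
|\Delta^{m+1}f(0)|\le2\,m!\,|b_m(0)|+N^{C-s/2}R^NN!^s.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{scaling} we may take $R=1$. There are at most $j^{J-1}$ ways to write $j=j_1+\dots+j_J$ with all $j_i\ge1$. For each of them the multinomial coefficient is at least $j!/(j-J+1)!\ge j^{(J-1)/2}$. So for $0\le c\le s$,
\begin{equation}\label{compositions}
\sum_{j_1+\dots+j_J=j,\ j_i\ge1}\binom j{j_1,\dots,j_J}^{c}\prod_ij_i!^s\le j^{(2+c-s)(J-1)/2}\,j!^s.
\end{equation}
We have $\lambda-\Delta f=\sum_{J\ge2}\frac{(-1)^{J-1}}J\tr\big((f_{a\bar b})^J\big)$, which vanishes to second order at $0$. By \eqref{leibniz} and \eqref{compositions} with $c=1$,
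\begin{equation}\label{lambda}
|\lambda-\Delta f|_j(0)\le j^{C-s/2}j!^s\quad(2\le j\le N),\qquad|\lambda|_j(0)\le Cj!^s\quad(1\le j<N).
\end{equation}
The terms of \eqref{pointwise} with $p+r=1$ add up to
\begin{equation*}
\frac{\Delta^{m+1}f}{(m+1)!}-\frac{\Delta^m\lambda}{m!}=-\frac m{(m+1)!}\Delta^{m+1}f-\frac{\Delta^m(\lambda-\Delta f)}{m!},
\end{equation*}
and the last term is controlled by \eqref{lambda}.

For $J=p+r\ge2$ we use Lemma \ref{saving} with $D=N+2p$ and $E=m+p-l$. Since $E\le D/2$ and all $D_i\le D-E$, we have $\prod D_i!\le E!\,(D-E)!$. Therefore
\begin{equation*}
\frac1{l!\,E!}\le\frac1{m!}\binom DE\le\frac1{m!}\binom D{D_1,\dots,D_J}.
\end{equation*}
Put $j_i=D_i-2$ for $i\le p$ and $j_i=D_i$ for $i>p$. In a nonzero term, $1\le j_i<N$ and $\sum j_i=N$. Also $\binom D{D_1,\dots,D_J}\le(3N)^{2J}\binom N{j_1,\dots,j_J}$. By \eqref{compositions} with $c=2$, these terms contribute at most
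\begin{equation*}
\frac{N^CN!^s}{m!}\sum_{J\ge2}(CN^4)^JN^{(4-s)(J-1)/2}\le\frac{N^{C-s/2}N!^s}{m!}.
\end{equation*}
The lemma follows, because $m/(m+1)!\ge1/(2\,m!)$.
\end{proof}

\section{Estimates on the K\"ahler potential}\label{SecPot}

We prove (ii)$\Rightarrow$(i) in two stages. First we show that $\phi$ lies in some Gevrey class. Then we use the factor $4/5$ to reach the right class. Both stages need an interior estimate for $\Delta^Q$ whose main constant is polynomial in $Q$.

\begin{lemma}\label{elliptic}
Let $Q\ge2$, $j\in\{2Q-2,2Q-1\}$, $\mathcal D=\del^i\bdel^{j-i}$ and $\ell>0$. There is a tensor valued function $\kappa$, supported in the ball $B_\ell$ and smooth away from $0$, such that for all smooth $u$,
\begin{equation*}
\Big|\mathcal Du(0)-\int\kappa\,\Delta^Qu\Big|\le C^Qj!\,\ell^{-j}\sup_{B_\ell}|u|,\qquad\int\big(|\kappa|+|y||\nabla\kappa|\big)\,dy\le Q^C\ell^{2Q-j}.
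\end{equation*}
Here $C$ depends only on $n$.
\end{lemma}

\begin{proof}
By scaling, let $\ell=1$. Let $G_\tau=(\pi\tau)^{-n}e^{-|y|^2/\tau}$ be the kernel of $e^{\tau\Delta}$, and put
\begin{equation*}
\kappa_0=\frac{(-1)^{Q+j}}{(Q-1)!}\int_0^{1/Q}\tau^{Q-1}\mathcal DG_\tau\,d\tau.
\end{equation*}
Taylor's formula in $\tau$ gives
\begin{equation*}
(-1)^j\Delta^Q\kappa_0=\mathcal D\delta_0-\sum_{l<Q}\frac{(-\Delta/Q)^l}{l!}\mathcal DG_{1/Q}.
\end{equation*}
The Fourier transform of $\mathcal DG_1$ has norm $|\xi|^je^{-|\xi|^2}$, if $\xi$ is normalized so that $-\Delta$ has symbol $|\xi|^2$. Its $L^2$ norm is at most $Q^CQ!$. The same holds after a bounded number of differentiations and multiplications by $\xi$. By the Plancherel and Cauchy--Schwarz inequalities and scaling,
\begin{equation*}
\int\big(|\mathcal DG_\tau|+|y||\nabla\mathcal DG_\tau|\big)\,dy\le Q^CQ!\,\tau^{-j/2}.
\end{equation*}
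Since $Q-1-j/2\ge-\frac12$, the function $\kappa_0$ satisfies the second estimate.

Cauchy's inequalities give $|G_\tau|_l\le C^ll^{l/2}\tau^{-n-l/2}e^{-|y|^2/2\tau}$. So the sum over $l$ above is bounded by $C^QQ^{2Q}$, and $|\kappa_0|_l\le C^QQ^l$ for $|y|\ge\frac12$ and $l\le2Q$. Choose $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, with $|\chi|_l\le(CQ)^l$ for $l\le2Q$ \cite[Theorem 1.4.2]{Ho}. Put $\kappa=\chi\kappa_0$. Then $\Delta^Q\kappa-(-1)^j\mathcal D\delta_0$ is a function bounded by $C^QQ^{2Q}\le C^Qj!$, which is the first estimate.
\end{proof}

Fix a ball $B\Subset V$ of radius at most $1$, and let $d(x)=\dist(x,\del B)$. By \emph{coordinates adapted to $x$} we mean affine coordinates centered at $x$ in which $\phi_{a\bar b}(x)=\delta_{ab}$. In such coordinates let $\phi^{(2)}$ be the Taylor polynomial of $\phi$ of degree two, and put
\begin{equation*}
f_{x,\ell}(z)=\ell^{-2}(\phi-\phi^{(2)})(\ell z),\qquad\Phi_j=\sup_{x\in B}d(x)^j\,|f_{x,1}|_{j+2}(0)\quad(j\ge1).
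\end{equation*}
The numbers $\Phi_j$ are finite, $f_{x,\ell}$ is normalized, and $b_m[|z|^2+f_{x,\ell}](z)=\ell^{2m}b_m[\phi](\ell z)$.

\begin{prop}\label{gevrey}
If $|b_m|\le A^{m+1}m!^{s_0}$ on $B$ for some $A$ and $s_0$, then there are $R$ and $s$ such that $\Phi_j\le R^jj!^s$ for all $j\ge1$.
\end{prop}

\begin{proof}
Fix $s$ large in terms of $n$ and $s_0$. Below, exponents $C$ depend only on $n$, and implied constants may depend on $\phi$, $A$ and $s$. For $N=2m$, let $R$ be the least number $\ge1$ such that $\Phi_j\le R^jj!^s$ for $1\le j<N$. We show that for large $N$,
\begin{equation}\label{half}
\Phi_j\le\tfrac12R^jj!^s\qquad\text{for }j=N-2,\ N-1.
\end{equation}
Then $R$ is the same for $N$ as for $N-2$, and the proposition follows.

Fix $x\in B$ and use coordinates $y$ adapted to $x$. Put $R'=R/d(x)$, $Q=m+1$ and $\ell=C_1/(R'N^{s-1})$, where $C_1$ will be chosen independently of $N$ and $x$. For large $N$ we have $\ell\le d(x)/N^2$. So on $B_\ell$ the function $d$ and the matrix $(\phi_{a\bar b})$ vary by factors $1+O(1/N)$, whose $N$th powers are bounded. Let $\Delta_y$ be the Laplacian of the metric with coefficients frozen at $y$. The choice of $R$, and Lemma \ref{top} applied at the point $y$, give
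\begin{equation}\label{frozen}
|\phi|_{N+1}(y)+|(\Delta_y^Q\phi)(y)|=O\big(N^{C-s/2}R'^NN!^s\big)\qquad(y\in B_\ell).
\end{equation}

We can write $(\Delta_y^Q\phi)(y)=\langle\Theta(y),\del^Q\bdel^Q\phi(y)\rangle$, where $\Theta(y)$ is the $Q$th symmetric power of the inverse of $(\phi_{a\bar b}(y))$. On $B_\ell$ we have $|\nabla\Theta|=O(N^C)$, and so $|\Theta(y)-\Theta(0)|=O(N^C|y|)$. Apply Lemma \ref{elliptic} to $u=\phi-\phi^{(2)}=O(\ell^2)$ and to derivatives of order $j+2$. In the integral, write
\begin{equation*}
\Delta^Q\phi=\Delta_y^Q\phi+\langle\Theta(0)-\Theta(y),\del^Q\bdel^Q\phi\rangle,
\end{equation*}
and integrate by parts once in the second term. With \eqref{frozen} this gives
\begin{equation*}
|\phi|_{j+2}(0)=O\big(N^{C-s/2}\ell^{N-j}R'^NN!^s\big)+O\big(C^NN!\,\ell^{-j}\big).
\end{equation*}
If $C_1$ is large in terms of $s$, the second term is $o(R'^jj!^s)$ as $N\to\infty$. The first is $O(C_1^2N^{C+2-s/2}R'^jj!^s)$, which is also $o(R'^jj!^s)$. This proves \eqref{half}.
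\end{proof}

The next proposition is the main step. It says that small coefficients force a large radius of analyticity, up to a given order of differentiation.

\begin{prop}\label{gain}
Fix an integer $T\ge1$. Let $N=N_\nu\to\infty$ be integers, and let $f=f_\nu$ be smooth real functions on balls that exhaust $\C^n$. Put $b_m=b_m[|z|^2+f]$. Suppose that on each compact set
\begin{equation}\label{hyp}
|f|_j\le\eta\,4^{-j}j!,\qquad|b_m|\le\eta^mm!\qquad(0\le j,m\le20TN),
\end{equation}
where $\eta\to0$ as $\nu\to\infty$. Then for large $\nu$ we have $|f|_j(0)\le2^{-Tj}j!$ for all $j\le N$.
\end{prop}

\begin{proof}
For $\rho\ge1$ put
\begin{equation*}
\|u\|_\rho(x)=\sum_{j\le TN}\rho^{\min(j,N)}\frac{|u|_j(x)}{j!}.
\end{equation*}
By \eqref{leibniz}, this is a Banach algebra norm on the jets of order $TN$ at $x$. Call $\rho$ \emph{admissible} if $\|f\|_\rho\to0$ locally uniformly as $\nu\to\infty$. By \eqref{hyp}, every $\rho\le2$ is admissible. We shall prove:
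\begin{equation}\label{step}
\text{if $1\le\rho\le2^T$ and $1.01\rho$ is admissible, then $1.05\rho$ is admissible.}
\end{equation}
After finitely many applications $2^T$ is admissible, which gives the proposition.

Fix such a $\rho$ and put $\mu_j=\rho^{-\min(j,N)}$. This sequence is nonincreasing, $\mu_i\mu_j\le\mu_{i+j}$, and $\mu_j\ge2^{-Tj}$. The estimates below hold for $x$ in any given compact set once $\nu$ is large. The constants $C$ depend only on $n$ and $T$.

\smallskip
\emph{Step 1: the Laurent coefficients.} Define
\begin{equation*}
u_{p,i}=\frac{f^pb_i}{p!},\qquad c_l=\sum_{i-p=l,\ i\le TN}u_{p,i},\qquad\text{so that}\quad\sum_lc_lt^l=e^{f/t}\sum_{i\le TN}b_it^i.
\end{equation*}
Multiply by $e^{-f/t}$ and take the coefficient of $t^{-1}$. This gives the polynomial equation
\begin{equation}\label{implicit}
\sum_{i=0}^{TN+1}\frac{(-f)^i}{i!}\,c_{i-1}=0.
\end{equation}

Let $\tilde f$ be the Taylor polynomial of $f$ at $x$ of degree $20TN$. A tilde marks quantities formed from $\tilde f$. By \eqref{hyp}, the polarization of $\tilde f$ is bounded by $2\eta$ on the domain of Lemma \ref{crude}, centered at $x$. That lemma and Cauchy's inequalities give
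\begin{equation}\label{upi}
|\tilde u_{p,i}|_j(x)\le(2\eta)^pC^{i+j}\,\frac{i!\,j!}{p!}\qquad\text{for all }p,i,j.
\end{equation}
When $2i+2+j\le20TN$, the derivatives of order $j$ of $u_{p,i}$ and $\tilde u_{p,i}$ agree at $x$. Summing over $p$, we get for $l\ge-1$ and $j\le TN$
\begin{equation}\label{ccrude}
|c_l|_j\le C^{l+j+2}(l+1)!\,j!,\qquad|c_{-1}|_j+|c_0-1|_j\le\eta\,C^{j+1}j!.
\end{equation}

The hypothesis on $b_i$ improves \eqref{upi}. Let $1\le Q\le TN$, $1\le i\le2Q$ and $j\le2Q$. On the real ball of radius $r=\eta^{i/4Q}$ about $x$, the Taylor polynomial of $b_i$ of degree $4Q-1$ is bounded by $C^Q\eta^ii!$. This follows from \eqref{hyp} and from \eqref{upi} with $p=0$. A polynomial of degree less than $4Q$ that is bounded by $1$ on the real unit ball has coefficients at most $C^Q$. Hence $|b_i|_j(x)\le C^Qr^{-j}\eta^i\,i!\,j!$, and by \eqref{leibniz},
\begin{equation}\label{upi2}
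|u_{p,i}|_j(x)\le C^Q\eta^{i/2}\,\frac{i!\,j!}{p!}.
\end{equation}

\smallskip
\emph{Step 2: a linear system.} Let $Q_0\le Q\le TN$, $P=\lceil\varepsilon_0Q\rceil$ and $Q-2P<m\le Q$. The small constant $\varepsilon_0$ and the large constant $Q_0$ will be fixed in Step 3. We claim that at $x$,
\begin{equation}\label{backward}
(-\Delta)^{Q-m}\tilde q_m=\sum_{i\le m+p}\frac{(-\Delta)^{Q+p-i}\tilde u_{p,i}}{(m+p-i)!}.
\end{equation}
With $\epsilon\tilde f$ in place of $\tilde f$, the two sides have the same Taylor series in $\epsilon$, by applying $e^{-t\Delta}$ to \eqref{heat}. The estimates below apply equally to $\epsilon\tilde f$ for complex $|\epsilon|\le2$, and show that both sides converge uniformly there. So \eqref{backward} holds.

Consider the left side. The sum $\sum_j(1+j)^2|\tilde f|_j(x)/(j!\mu_j)$ tends to zero. For the terms with $j\le TN$ this holds because $1.01\rho$ is admissible. For the others it follows from \eqref{hyp}, since then $\mu_j\ge2^{-j}$. Expanding the logarithm, we obtain
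\begin{equation*}
\alpha:=\sum_{j\ge0}\frac{|\tilde f|_j(x)+|\tilde\lambda|_j(x)}{j!\,\mu_j}\longrightarrow0.
\end{equation*}
In Lemma \ref{saving} we now have $D=2Q+2p$, and the sum there is at most $D!\,\alpha^{p+r}\mu_{2Q}$. Moreover
\begin{equation*}
\frac{(2Q+2p)!}{p!\,(m+p)!}\le\frac{(2Q)!}{m!}\,4^p\binom{2Q+2p}{2p}.
\end{equation*}
Summing over $p$ and $r$, we get
\begin{equation}\label{left}
m!\,|\Delta^{Q-m}\tilde q_m(x)|\le2(Q+1)^n(1-C\sqrt\alpha)^{-2Q-1}\Big(\frac45\Big)^m(2Q)!\,\mu_{2Q}.
\end{equation}

On the right side of \eqref{backward} we use
\begin{equation*}
\frac{m!}{(m+p-i)!}\cdot\frac{i!\,(2Q+2p-2i)!}{p!}\le8^{Q+p}\,\frac{Q!\,i!\,(Q+p-i)!}{p!}\le16^{Q+p}(2Q)!.
\end{equation*}
We estimate the terms with $p\ge P$ by \eqref{upi}, and those with $p<P\le i$ by \eqref{upi2}. After multiplication by $m!$, their absolute values add up to at most $C^Q\eta^{P/2}(2Q)!$. For large $\nu$ this is less than $2^{-Q}(2Q)!\,\mu_{2Q}$. Now put
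\begin{equation*}
y_l=(-\Delta)^{Q-l}c_l(x),\qquad S_m=\sum_{|l|<P}\frac{y_l}{(m-l)!}.
\end{equation*}
The sum $S_m$ consists of terms of \eqref{backward}, and it contains all those with $p,i<P$. So $m!\,|S_m|$ is at most twice the right side of \eqref{left}.

\smallskip
\emph{Step 3: solving the system.} The polynomial
\begin{equation*}
Y(\xi)=\sum_{|l|<P}y_l\,\xi(\xi-1)\cdots(\xi-l-P+1)
\end{equation*}
has degree less than $2P$. At the $2P$ consecutive integers $m+P$ it takes the values $(m+P)!\,S_m$. By Lagrange's formula,
\begin{equation*}
\max_{|\xi|=2Q}|Y|\le\frac{(8Q)^{2P-1}}{(2P-1)!}\,(2Q)^P\max_mm!\,|S_m|.
\end{equation*}
The number $y_l$ is the divided difference of $Y$ at $0,1,\dots,l+P$. Writing it as an integral over $|\xi|=2Q$, we get $|y_l|\le Q^{-l-P}\max_{|\xi|=2Q}|Y|$. Hence
\begin{equation*}
|y_l|\le Q^{-l}\Big(\frac{CQ}P\Big)^{2P}(Q+1)^n(1-C\sqrt\alpha)^{-2Q-1}\Big(\frac45\Big)^Q(2Q)!\,\mu_{2Q}.
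\end{equation*}
Fix $\varepsilon_0$ so small, and then $Q_0$ so large, that $2\le P\le Q/4$ and $(CQ/P)^{2P}(Q+1)^n\le1.02^Q$. For large $\nu$ we conclude that
\begin{equation}\label{solved}
|\Delta^{Q-l}c_l|\le Q^{-l}\Big(\frac56\Big)^Q(2Q)!\,\mu_{2Q}\qquad(Q_0\le Q\le TN,\ |l|<P).
\end{equation}

\smallskip
\emph{Step 4: all derivatives of $c_l$.} We claim that for some $A$ independent of $\nu$,
\begin{equation}\label{cgain}
|c_l|_j\le A^{l+2}(l+1)!\,(0.94)^j\,j!\,\mu_j\qquad(l\ge-1,\ j\le TN).
\end{equation}
If $j$ is bounded, or if $l>\varepsilon_0j/2$, this follows from \eqref{ccrude} by taking $A$ large. Otherwise choose $Q'$ with $j\in\{2Q'-2,2Q'-1\}$, and put $Q=Q'+l$. Then $Q_0\le Q\le j$, $|l|<P$, and $j-1\le2Q\le j+2l+2$. Since $\sqrt{5/6}<0.92$, \eqref{solved} gives
\begin{equation*}
|\Delta^{Q'}c_l|\le C4^lj^{l+2}\Big(\frac56\Big)^{j/2}j!\,\mu_j\le C^{l+2}(l+1)!\,(0.93)^j\,j!\,\mu_j.
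\end{equation*}
Apply Lemma \ref{elliptic} on a ball about $x$ whose radius $\ell$ is fixed, and so large that $C^{Q'}\ell^{-j}\le2^{-(T+1)j}$. Together with \eqref{ccrude} for $j=0$, this proves \eqref{cgain}.

\smallskip
\emph{Step 5: recovering $f$.} Write $\|\cdot\|=\|\cdot\|_{1.05\rho}(x)$. Since $0.94\times1.05<1$, \eqref{cgain} gives $\|c_l\|\le CA^{l+2}(l+1)!$. By \eqref{ccrude} and dominated convergence, $\|c_{-1}\|$ and $\|c_0-1\|$ tend to zero. So the map
\begin{equation*}
g\longmapsto c_{-1}+(1-c_0)g+\sum_{i=2}^{TN+1}\frac{(-g)^i}{i!}c_{i-1}
\end{equation*}
is a contraction on a ball of fixed small radius in the algebra of jets. It has a fixed point $g$ with $\|g\|\le2\|c_{-1}\|$. Both $g$ and the jet of $f$ solve \eqref{implicit}. Subtracting the two equations, we get $(f-g)v=0$ for a jet $v$ whose value at $x$ is $-1+o(1)$. Such a jet is invertible, so the jet of $f$ is $g$. This proves \eqref{step}.
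\end{proof}

\subsection{Proof of Theorems \ref{Main} and \ref{Classes}}
The assumption on $\theta$ implies that $\theta_{\Lambda N}\le\Lambda^{s_1}\theta_N$ for some $s_1$ and all positive integers $\Lambda$ and $N$. In particular $\theta_m$ grows at most polynomially.

Assume (i), and take $\ell=c/\theta_m$. Then $|f_{x,\ell}|_j(0)\le C^jc^{j-2}j!$ for $3\le j\le2m+2$. If $c$ is small, Lemma \ref{crude} applies to the Taylor polynomial of $f_{x,\ell}$ of degree $2m+2$. It gives $|b_m(x)|\le\ell^{-2m}C^mm!$, which is (ii).

Assume (ii). Let $R_N$ be the least number $R\ge1$ such that
\begin{equation*}
\Phi_j\le R^{j-1}(j+2)!\qquad(2\le j\le N-2).
\end{equation*}
By Proposition \ref{gevrey}, $R_N\le CN^s$ for some $s$, and we may take $s\ge s_1$. The ball $B$ is arbitrary, so (i) follows once we show that $R_N/\theta_N$ is bounded. Suppose it is not. Choose $T$ so large that $\Lambda=20T$ satisfies $2^T\ge16\Lambda^{s+1}$.

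If $R_{\Lambda N}>\Lambda^{s+1}R_N$, we can replace $N$ by $\Lambda N$ without decreasing $R_N/\theta_N$. This can be repeated only finitely often, because $R_N\le CN^s$. So there is a sequence $N\to\infty$ along which
\begin{equation*}
R_N/\theta_N\to\infty,\qquad R_{\Lambda N}\le\Lambda^{s+1}R_N.
\end{equation*}
For each such $N$ choose $j\le N-2$ and $x\in B$ with $d(x)^j|f_{x,1}|_{j+2}(0)=R_N^{j-1}(j+2)!$. Then $R_N=R_{j+2}\le Cj^s$, so $j\to\infty$. Put
\begin{equation*}
\delta=\frac1{8R_{\Lambda N}},\qquad f=f_{x,\delta d(x)}.
\end{equation*}

We check \eqref{hyp} on a compact set. There the function $d$ and the matrix $(\phi_{a\bar b})$ vary by factors $1+O(\delta)$. So for $2\le i\le\Lambda N-2$,
\begin{equation*}
|f|_{i+2}\le(2\delta)^i\Phi_i\le128\,\delta\,4^{-i-2}(i+2)!.
\end{equation*}
The derivatives of $f$ of order at most three are $O(\delta)$. For $1\le m\le\Lambda N$, (ii) gives
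\begin{equation*}
\big|b_m[|z|^2+f]\big|\le(A\delta^2\theta_{\Lambda N}^2)^mm!,
\end{equation*}
and $\delta\theta_{\Lambda N}\to0$. Thus Proposition \ref{gain} applies, and
\begin{equation*}
\delta^jR_N^{j-1}=\frac{|f|_{j+2}(0)}{(j+2)!}\le2^{-Tj}.
\end{equation*}
But $2^T\delta R_N\ge2$. Hence $2^j\le R_N\le Cj^s$, which is impossible as $j\to\infty$. \qed

\section{The size of the remainder}\label{SecRem}

Let $X=M\times\overline M$. We regard $a_k=(\pi/k)^nK_k$ as a holomorphic section of the $k$th power of $\mathcal L=L\boxtimes\overline L$ over $X$. By \eqref{TCZ} and the Cauchy--Schwarz inequality, its pointwise norm is bounded independently of $k$. In a local frame, we say that holomorphic functions $f$ and $\beta_0=1,\beta_1,\beta_2,\dots$ \emph{represent} the sequence $(a_k)$ if, locally uniformly,
\begin{equation}\label{represent}
\Big|\frac{\beta_m}{m!}\Big|^{1/m}\to0,\qquad\Big|a_k-e^{kf}\sum_{m\le k}\frac{\beta_m}{k^m}\Big|^{1/k}\to0.
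\end{equation}
Then $e^{-kf}a_k\sim\sum\beta_mk^{-m}$. So the section $e^f=\lim a_{k+1}/a_k$ and the functions $\beta_m$ are determined by $(a_k)$, and $e^f$ has norm at most $1$.

We use the two constants theorem in the following form.
\begin{itemize}
\item[$(*)$] Let $v_k$ be holomorphic functions on a connected manifold, with $|v_k|\le C^k$ locally. If $|v_k|^{1/k}\to0$ uniformly on a nonempty open set, or on an open piece of a maximal totally real submanifold, then $|v_k|^{1/k}\to0$ locally uniformly.
\end{itemize}

Let $W\subset X$ be the set of points that have a connected neighborhood with the following property. It carries a holomorphic section $H\not\equiv0$ of $\mathcal L$, and near each point where $H\ne0$ the sequence $(a_k)$ has a representation with $e^f=H$. The set $W$ is open. By uniqueness, these sections glue to a section $H$ on $W$ of norm at most $1$.

\begin{lemma}\label{boundary}
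The norm of $H(z)$ tends to zero as $z\in W$ tends to $\del W$.
\end{lemma}

\begin{proof}
Suppose that $z_\nu\in W$ tends to a point of $\del W$ while the norm of $H(z_\nu)$ stays bounded below. Work in a fixed chart, and let $B_r$ be the ball of radius $r$ about $z_\nu$. Put $\delta=\dist(z_\nu,\del W)$. Multiply the frame by a constant so that $H(z_\nu)=1$. Then $|a_k|\le C_1^k$ on $B_1$ and $|H|\le C_1$ on $W\cap B_1$, with $C_1$ independent of $\nu$. We show that $B_{2\delta}\subset W$ for large $\nu$, which is a contradiction. Below, $C$ denotes absolute constants, and $C_\nu$ may depend on $\nu$.

Let $\eta$ be a small absolute constant. By the Schwarz lemma there is $\kappa\in(0,1)$, independent of $\nu$, such that $H=e^f$ with $|f|\le\eta$ on $E=\overline{B_{\kappa\delta}}$. On $E$ we have $|\beta_i|\le C_\nu\eta^ii!$. As before, put $u_{p,i}=f^p\beta_i/p!$ and $c_l=\sum_{i-p=l}u_{p,i}$. We first extend the $c_l$ to $B_{2\delta}$.

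Let $N\le k\le3N$. Both $e^{kf}\sum_{i\le k}\beta_ik^{-i}$ and $\sum_{|l|\le N}c_lk^{-l}$ are sums of terms $u_{p,i}k^{p-i}$ with $i\le p+k$. Each such term is at most $C_\nu\eta^{p+i}e^{p+k}$, and those with $p,i\le N$ occur in both sums. So \eqref{represent} gives
\begin{equation*}
\Big|a_k-\sum_{|l|\le N}c_lk^{-l}\Big|\le C_\nu(C\eta)^N\qquad\text{on }E.
\end{equation*}
Lagrange interpolation at the $2N+1$ points $k/N\in[1,3]$ gives numbers $w_{l,k}$ such that
\begin{equation*}
\sum_k|w_{l,k}|\le C^N,\qquad\sum_kw_{l,k}(k/N)^{-l'}=\delta_{ll'}\qquad(|l|,|l'|\le N).
\end{equation*}
Put $c_l^N=N^l\sum_kw_{l,k}a_k$. If $\eta$ is small enough, then for $-1\le l\le N$,
\begin{equation*}
|c_l^N|\le(l+1)!\,(CC_1^3)^N\ \text{ on }B_1,\qquad|c_l-c_l^N|\le C_\nu(l+1)!\,e^{-N}\ \text{ on }E.
\end{equation*}
Apply Hadamard's three circles theorem to $c_l^{N+1}-c_l^N$, with radii $\kappa\delta$, $2\delta$ and $1$. The exponent of the outer bound is $\log(2/\kappa)/\log(1/\kappa\delta)$, which tends to zero with $\delta$. So for large $\nu$ these differences are at most $C_\nu(l+1)!\,e^{-N/2}$ on $B_{2\delta}$. Summing over $N\ge l+2$, we see that $c_l$ extends holomorphically to $B_{2\delta}$, with $|c_l|\le C_\nu^{l+2}(l+1)!$. On $E$ we have $|c_l/l!|^{1/l}\to0$, by \eqref{represent}. By $(*)$ the same holds locally uniformly on $B_{2\delta}$.

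It follows that the functions
\begin{equation*}
\gamma_m(z,\tau)=\sum_{i\ge0}\frac{(-\tau)^i}{i!}c_{m+i}(z),\qquad m\ge-1,
\end{equation*}
are holomorphic on $B_{2\delta}\times\C$, and that $|\gamma_m/m!|^{1/m}\to0$ locally uniformly. On the graph $\tau=f(z)$ over $E$ we have $\gamma_{-1}=0$, and $\gamma_m=\beta_m$ for $m\ge0$. Let $\Sigma$ be the irreducible component of $\{\gamma_{-1}=0\}$ that contains this graph. Then $\del_\tau\gamma_{-1}=-\gamma_0=-1$ on $\Sigma$. So $\Sigma$ is a connected manifold, and its projection onto an open set $\Omega\subset B_{2\delta}$ is locally biholomorphic. By $(*)$, the functions $\tau$ and $\gamma_m$ represent $(a_k)$ on all of $\Sigma$. In particular $e^\tau=\lim a_{k+1}/a_k$ is a single valued, bounded holomorphic function $H'$ on $\Omega$.

Since $\operatorname{Re}\tau$ is bounded above on $\Sigma$, some $\tau_0$ lies in none of the fibers $\Sigma_z$. The complement of $\Sigma$ in $B_{2\delta}\times\C$ is pseudoconvex, so $-\log\dist(\tau_0,\Sigma_z)$ is plurisubharmonic in $z$. It equals $-\infty$ exactly on $B_{2\delta}\setminus\Omega$. This closed set is therefore pluripolar, and the bounded function $H'$ extends holomorphically across it. The set $\{H'\ne0\}$ is connected, and the graph of any continuation of $\log H'$ stays in $\Sigma$. Hence $\Omega=\{H'\ne0\}$, and $B_{2\delta}\subset W$.
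\end{proof}

\subsection{Proof of Theorem \ref{Remainder} and Corollary \ref{Curves}}
Letting $k\to\infty$ in \eqref{super}, we get $|b_N|\le C_\varepsilon\varepsilon^NN!$ on $U$. By Theorem \ref{Main}, $\phi$ is real analytic in $U$. By Lemma \ref{crude}, the polarizations of $\phi$ and of all the $b_m$ exist on a fixed neighborhood of a point of the diagonal, and $|b_m|\le C^mm!$ there. They satisfy \eqref{represent} on the diagonal, by \eqref{super} with $N=k+1$. By $(*)$ they represent $(a_k)$. So $W$ is not empty.

Extend $H$ by zero outside $W$. By Lemma \ref{boundary} the extension is continuous, so by Rad\'o's theorem it is holomorphic. Thus
\begin{equation*}
H\in H^0(X,\mathcal L)=H^0(M,L)\otimes\overline{H^0(M,L)}.
\end{equation*}
On the dense part of the diagonal where $H\ne0$, \eqref{TCZ} gives $H=\lim a_{k+1}/a_k=e^\phi$. By continuity $H=e^\phi$ on the whole diagonal. So $H$ is a Hermitian form, and diagonalizing it proves Theorem \ref{Remainder}.

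Now let $n=1$, and let $Z$ be the zero set of $H$. In coordinates $(x,y)$ on $X$, the expression $g=\del_x\del_y\log H$ is a meromorphic section of the canonical bundle of $X$, and
\begin{equation*}
b_1=-\frac1{2g}\del_x\del_y\log g.
\end{equation*}
This meromorphic function equals $\beta_1$ on $X\setminus Z\subset W$, so it has no pole there. Neither $H$ nor $g$ vanishes on the diagonal. So no component of their divisors is a fiber of a projection of $X$. At a general point of any other curve $\{w=0\}$, the function $\del_x\del_y\log w$ has a pole of order exactly two. Hence $g$ has no zeros outside $Z$, and its divisor is $-2Z$.

Restricting $g$ to a general fiber of each projection, we find that $M$ has genus zero and that $Z$ has bidegree $(1,1)$. The curve $Z$ is irreducible, is invariant under the conjugation of $X$, and misses the diagonal. So $H$ is a power of a positive definite Hermitian form on $\C^2$, and the metric is round. Conversely, on a round sphere the left side of \eqref{TCZ} equals $1+1/(k\deg L)$, so \eqref{super} holds. \qed

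\end{document}
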